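\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\fluct}{\operatorname{fluct}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[A short proof of the CLT for $q$-deformed Ginibre ensembles]
{$q$-Deformed polyanalytic Ginibre ensembles:\\ a short proof of the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the central limit theorem of Jung and Sato for linear statistics of the $q$-deformed polyanalytic Ginibre ensembles. A real polynomial is the real part of a combination of monomials $z^a\bar z^b$ with $a\le b$. The Hankel operator of such a combination is small and almost commutes with multiplication by $z$, and one differentiation of the Laplace transform then shows that the fluctuations are Gaussian. The argument uses no higher cumulants and no Szeg\H{o}-type theorem. It applies to any finite set of Landau levels, so it treats the pure and full ensembles together, and it gives convergence of Laplace transforms for $C^1$ test functions.
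\end{abstract}

\maketitle

\section{Introduction}

The Ginibre ensemble \cite{Gin65} is the determinantal point process (DPP) formed by free fermions in the lowest Landau level. Rider and Vir\'ag \cite{RV07} proved that its smooth linear statistics have Gaussian fluctuations, with a variance made of a bulk term and a boundary term. Filling higher levels gives the polyanalytic Ginibre ensembles \cite{HH13}, for which the corresponding theorem is due to Haimi and Wennman \cite{HW19}. Recently, Jung and Sato \cite{JS26} built $q$-deformations of these ensembles from the $q$-oscillator algebra, and proved a circular law and a central limit theorem for them.

The aim of this paper is to prove the two theorems of \cite{JS26} by a shorter route. Apart from the definition of the model, nothing from \cite{JS26} is assumed.

\subsection{The $q$-deformed ensembles}

Fix $\lambda>0$ and put $q=e^{-\lambda/N}$. We write $(x;q)_n=\prod_{i=0}^{n-1}(1-xq^i)$ for $0\le n\le\infty$. The rescaled reference measure of \cite{JS26}, denoted there by $\widehat{\mathsf m}_q$, is the measure $\mu$ given by
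\begin{equation}\label{eq:mu}
 \int_{\mathbb C} f\,d\mu=(1-q)\sum_{k\in\mathbb Z}\frac{q^k}{(-q^k;q)_\infty}
 \int_0^{2\pi}f(q^{k/2}e^{i\theta})\,\frac{d\theta}{2\pi}.
\end{equation}
By a polynomial we always mean a polynomial in $z$ and $\bar z$. For $r,j\ge0$, define
\begin{gather}
 p_{0,j}=z^j,\qquad p_{r+1,j}=(1-q^j)\,p_{r,j-1}-q^j\bar z\,p_{r,j},\label{eq:p}\\
 \varphi_{r,j}=c_{r,j}\,p_{r,j},\qquad
 c_{r,j}=\frac{q^{(r+j+(j-r)^2)/4}}{\sqrt{(1-q)(q;q)_r(q;q)_j}}.\label{eq:phi}
\end{gather}
Quantities with a negative index are zero. The $\varphi_{r,j}$ are orthonormal in $L^2(\mu)$ (Lemma \ref{lem:basis}), and $r$ is called the level.

Fix a finite nonempty set $I\subset\mathbb Z_{\ge0}$ of levels, and let $\Lambda=I\times\{0,\dots,N-1\}$. We study the DPP $\{z_i\}$ with reference measure $\mu$ and kernel
\[
 \mathcal K(z,w)=\sum_{(r,j)\in\Lambda}\varphi_{r,j}(z)\overline{\varphi_{r,j}(w)}.
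\]
It has $|I|N$ particles. The \emph{pure} $m$-analytic ensemble is the case $I=\{m-1\}$, and the \emph{full} one is the case $I=\{0,\dots,m-1\}$.

\begin{remark}
These are exactly the rescaled ensembles of \cite{JS26}. There, $\mathcal B^q_r|j\rangle(z)$ is defined as $q^{(r+j+(j-r)^2)/4}/\sqrt{[r]_q!}$ times the $j$th coordinate of
\[
 (a^*-\bar zq^{\mathsf N})^r\sum_{n\ge0}\frac{z^n}{\sqrt{[n]_q!}}\,|n\rangle,
\]
where $[n]_q=(1-q^n)/(1-q)$, $a^*|n\rangle=\sqrt{[n+1]_q}\,|n+1\rangle$ and $q^{\mathsf N}|n\rangle=q^n|n\rangle$. Write this coordinate as $F_{r,j}/\sqrt{[j]_q!}$. Then $F_{0,j}=z^j$ and $F_{r+1,j}=[j]_qF_{r,j-1}-q^j\bar zF_{r,j}$. Hence $p_{r,j}(z)=(1-q)^{(r+j)/2}F_{r,j}(z/\sqrt{1-q})$, and $\varphi_{r,j}(z)=(1-q)^{-1/2}\mathcal B^q_r|j\rangle(z/\sqrt{1-q})$ is the rescaled Bargmann basis.
\end{remark}

\subsection{Main results and discussion}

Let
\[
 R=\sqrt{e^\lambda-1},\qquad D=\{|z|\le R\},\qquad dA=\frac{dx\,dy}{\pi},
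\]
and set $\trace_N(f)=\sum_if(z_i)$ and $\fluct_N(f)=\trace_N(f)-\mathbb E[\trace_N(f)]$. We begin with the $q$-deformed circular law \cite[Theorem 1.1]{JS26}.

\begin{theorem}\label{thm:LLN}
For every bounded continuous function $f$, as $N\to\infty$,
\[
 \frac{\trace_N(f)}{|I|N}\longrightarrow\int_D\frac{f(z)}{\lambda(1+|z|^2)}\,dA(z)
 \qquad\text{in probability.}
\]
\end{theorem}

To describe the fluctuations, write $\widehat f(k;\rho)=\frac1{2\pi}\int_0^{2\pi}f(\rho e^{i\theta})e^{-ik\theta}\,d\theta$. Let $\kappa(I)$ be the sum of all integers $n\ge1$ such that exactly one of $n-1$ and $n$ lies in $I$. For real $f\in C^1(\mathbb C)$, put
\[
 \sigma(f)^2=\kappa(I)\int_D|\bar\partial f|^2\,dA+\frac{|I|}2\sum_{k\in\mathbb Z}|k|\,|\widehat f(k;R)|^2 .
\]

\begin{theorem}\label{thm:CLT}
Let $g\in C^1(\mathbb C)$ be real-valued, with $g$ and $\nabla g$ bounded. Then, for every $t\in\mathbb R$,
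\[
 \lim_{N\to\infty}\mathbb E\big[e^{t\fluct_N(g)}\big]=e^{t^2\sigma(g)^2/2}.
\]
In particular, $\fluct_N(g)\to\mathcal N(0,\sigma(g)^2)$ in distribution.
\end{theorem}

The pair $(\kappa(I),|I|)$ equals $(2m-1,1)$ for the pure ensemble and $(m,m)$ for the full ensemble. Thus Theorem \ref{thm:CLT} contains both statements of \cite[Theorem 1.2]{JS26}, where $g$ is smooth and compactly supported.

The proof in \cite{JS26} follows \cite{RV07,HW19} and analyzes cumulants of every order. The lowest level is handled by an Euler--Maclaurin expansion and the combinatorial lemmas of \cite{RV07}. Higher levels are reduced to it by $q$-integration by parts. The resulting difference operators are then expanded and combined with identities from \cite{AHM11}, separately for the two types of ensemble. None of these steps is needed here.

Our argument runs as follows. Let $P$ be the projection with kernel $\mathcal K$, and let $Q=1-P$. In the basis $\varphi_{r,j}$, multiplication by a polynomial is a band matrix whose entries between different levels are $O(N^{-1/2})$. So the Hankel operator $QfP$ can have large entries only within a level, across the edge $j=N$. If $h$ is a combination of monomials $z^a\bar z^b$ with $a\le b$, then $H=QhP$ has no large entries at all, and $H$ almost commutes with $z$. A general inequality for projection DPPs (Proposition \ref{prop:reduction}) shows that this forces Gaussian fluctuations for every $g$ close to $2\Re h$. Since each real polynomial has the form $2\Re h$, the edge needs no analysis beyond the variance.

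Several ingredients have precedents. Deriving fluctuations from recurrence coefficients is the approach of Breuer and Duits \cite{BD17}; see also \cite{Ha18}. Bounds on the Laplace transform by the variance, and on the variance by the commutator with the coordinate, appear in \cite{BD14}. Differentiating the logarithm of the Laplace transform is Johansson's method \cite{Jo98}. The splitting $h+\bar h$ is a polynomial version of the decomposition that Ameur, Hedenmalm and Makarov use with Ward identities \cite[Section 4]{AHM15}. The closest operator-theoretic treatment in the plane is that of Deleporte and Lambert \cite{DL25}. For Berezin--Toeplitz ensembles, they decouple the bulk from the edge, treat the bulk by an elementary determinantal argument, and prove a Szeg\H{o}-type theorem at the edge. Our contribution is the combination of Lemma \ref{lem:H} and Proposition \ref{prop:reduction}, which makes both the decoupling and the Szeg\H{o} step unnecessary.

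\subsection{Further directions}

After Lemma \ref{lem:basis}, the model enters only through its recurrence relations. The undeformed ensembles satisfy the same relations with $R_j=\sqrt{j/N}$ and without the powers of $q$, so the proof also gives the theorem of \cite{HW19}. Our estimates are not uniform in $I$, and we do not address the growing-order regime raised in \cite{JS26}.

\subsection*{Organization of the paper}

Section \ref{sec:basis} derives the recurrence relations and the matrix elements of polynomials. Section \ref{sec:LLN} proves Theorem \ref{thm:LLN}. Section \ref{sec:poly} computes the variance of polynomial statistics and estimates $H$. Section \ref{sec:reduction} contains the general inequality, and Section \ref{sec:CLT} completes the proof of Theorem \ref{thm:CLT}.

\section{The polyanalytic basis}\label{sec:basis}

We identify functions with multiplication operators on $L^2(\mu)$. The operator norm is $\|\cdot\|$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$. If $B$ has kernel $B(z,w)$, then $[f,B]$ is the operator with kernel $(f(z)-f(w))B(z,w)$. We use the standard formulas for a finite-rank projection DPP (see \cite{HKPV09} or \cite[Section 2.1]{BD14}): for real $f$ of polynomial growth and real bounded $g$,
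\begin{gather}
 \mathbb E[\trace_N(f)]=\Tr(PfP),\qquad
 \mathbb E\big[e^{\trace_N(g)}\big]=\det\big(Pe^gP|_{\operatorname{ran}P}\big),\label{eq:DPP}\\
 V_N(f):=\Var[\trace_N(f)]=\|QfP\|_2^2=\frac12\iint|f(z)-f(w)|^2|\mathcal K(z,w)|^2\,d\mu(z)\,d\mu(w).\label{eq:var}
\end{gather}

\subsection{Algebraic identities}

Put $R_j=\sqrt{q^{-j}-1}$, so that $R_0=0$ and $R_N=R$. The next lemma is known; see \cite[Section 2]{JS26}, and \cite{IZ17}, where the $p_{r,j}$ appear up to sign as two-dimensional $q$-Hermite polynomials. We include a direct proof.

\begin{lemma}\label{lem:basis}
The $\varphi_{r,j}$ form an orthonormal basis of the space of polynomials in $L^2(\mu)$, and
\begin{equation}\label{eq:rec}
\begin{split}
 z\,\varphi_{r,j}&=q^{-r/2}R_{j+1}\,\varphi_{r,j+1}-q^{-j/2}R_r\,\varphi_{r-1,j},\\
 \bar z\,\varphi_{r,j}&=q^{-r/2}R_{j}\,\varphi_{r,j-1}-q^{-j/2}R_{r+1}\,\varphi_{r+1,j}.
\end{split}
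\end{equation}
\end{lemma}

\begin{proof}
The weights $w_k=1/(-q^k;q)_\infty$ satisfy $w_{k+1}=(1+q^k)w_k$. They tend to $1$ as $k\to\infty$, and they decay faster than exponentially as $k\to-\infty$. Hence the moments $M_b=\int|z|^{2b}d\mu=(1-q)\sum_kq^{k(b+1)}w_k$ are finite. Telescoping gives $M_0=1-q$, and shifting $k$ gives $M_b+M_{b+1}=q^{-b-1}M_b$. Thus $M_b=(1-q)q^{-b(b+1)/2}(q;q)_b$.

We claim that, for all $a,b\ge0$,
\begin{equation}\label{eq:moments}
 \int p_{r,j}\,z^a\bar z^b\,d\mu=\delta_{j+a,\,r+b}\,(q^{-a};q)_r\,M_b .
\end{equation}
For $r=0$ this is rotational invariance. Assume it for $r$. By \eqref{eq:p}, the integral for $r+1$ vanishes unless $j+a=r+1+b$, and in that case it equals
\[
 (q^{-a};q)_r\big((1-q^j)M_b-q^jM_{b+1}\big)=(q^{-a};q)_r(1-q^{j-b-1})M_b=(q^{-a};q)_{r+1}M_b .
\]
This proves \eqref{eq:moments}.

By \eqref{eq:p}, $p_{s,l}$ equals $(-q^l)^sz^l\bar z^s$ plus terms of degree less than $s$ in $\bar z$. So the $p_{s,l}$ span all polynomials. Since $(q^{-a};q)_r=0$ for $a<r$, formula \eqref{eq:moments} gives, for $s\le r$,
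\[
 \langle p_{r,j},p_{s,l}\rangle=\delta_{r,s}\delta_{j,l}\,(-q^j)^r(q^{-r};q)_rM_j=\delta_{r,s}\delta_{j,l}\,c_{r,j}^{-2}.
\]
The second relation in \eqref{eq:rec} is \eqref{eq:p} rewritten with
\[
 c_{r,j}/c_{r,j-1}=q^{(j-r)/2}(1-q^j)^{-1/2},\qquad c_{r,j}/c_{r+1,j}=q^{(j-r-1)/2}(1-q^{r+1})^{1/2}.
\]
The first follows from it, because $\langle z\varphi_{r,j},\varphi_{s,l}\rangle=\langle\varphi_{r,j},\bar z\varphi_{s,l}\rangle$.
\end{proof}

\subsection{Matrix elements of polynomials}

Write $\langle s,l|B|r,j\rangle=\langle B\varphi_{r,j},\varphi_{s,l}\rangle$. From now on, implied constants may depend on $\lambda$, on the levels and on the polynomial considered, but not on $N$ or $j$. Set
\[
 \beta_j=\sqrt{R_{j+1}^2-R_j^2}=q^{-j/2}\sqrt{q^{-1}-1}.
\]
For $j\le 2N$ we have
\begin{equation}\label{eq:slow}
 0\le R_{j+1}-R_j\le\beta_j=O(N^{-1/2}),\qquad \beta_{j+1}-\beta_j=O(N^{-3/2}).
\end{equation}

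\begin{lemma}\label{lem:entries}
Let $f$ be a polynomial of degree $d$. Then $\langle s,l|f|r,j\rangle=0$ unless $|s-r|+|l-j|\le d$. For fixed $r,s\ge0$, uniformly in $0\le j\le N$ and $j+k\ge0$,
\[
 \langle s,j+k|f|r,j\rangle=
 \begin{cases}
 \widehat f(k;R_j)+O(N^{-1/2}),& s=r,\\[2pt]
 -\sqrt r\,\beta_j\,\widehat{\partial f}(k;R_j)+O(N^{-1}),& s=r-1,\\[2pt]
 -\sqrt{r+1}\,\beta_j\,\widehat{\bar\partial f}(k;R_j)+O(N^{-1}),& s=r+1,\\[2pt]
 O(N^{-1}),&|s-r|\ge2.
 \end{cases}
\]
\end{lemma}

\begin{proof}
By linearity, let $f=z^a\bar z^b$. Apply \eqref{eq:rec} first $a$ times for $z$ and then $b$ times for $\bar z$. The matrix element becomes a sum over lattice paths of $a+b$ steps in $\mathbb Z_{\ge0}^2$ from $(r,j)$ to $(s,j+k)$, which proves the first claim. By \eqref{eq:slow}, a step within a level has weight $R_j+O(N^{-1/2})$. Since $R_n^2=n(q^{-1}-1)+O(N^{-2})$ for fixed $n$, a step between levels $n-1$ and $n$ has weight $-\sqrt n\,\beta_j+O(N^{-3/2})$.

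Paths that change level at least twice therefore contribute $O(N^{-1})$. Of the other paths, one ends at $(r,j+a-b)$, $a$ end at $(r-1,j+a-b-1)$, and $b$ end at $(r+1,j+a-b+1)$. Each of them stays in $\mathbb Z_{\ge0}^2$ if its endpoint lies there, as its second coordinate first increases and then decreases. Their total weights are, respectively,
\[
 R_j^{a+b}+O(N^{-1/2}),\qquad -a\sqrt r\,\beta_jR_j^{a+b-1}+O(N^{-1}),\qquad -b\sqrt{r+1}\,\beta_jR_j^{a+b-1}+O(N^{-1}).
\]
These are the stated expressions for $f=z^a\bar z^b$.
\end{proof}

\section{Proof of Theorem \ref{thm:LLN}}\label{sec:LLN}

For a polynomial $f$, \eqref{eq:DPP} and Lemma \ref{lem:entries} give
\[
 \frac{\mathbb E[\trace_N(f)]}{|I|N}=\frac1N\sum_{j=0}^{N-1}\widehat f(0;R_j)+o(1)
 \longrightarrow\int_0^1\widehat f\big(0;\sqrt{e^{\lambda x}-1}\big)\,dx=\int_D\frac{f\,dA}{\lambda(1+|z|^2)}.
\]
The limiting measure has compact support and so is determined by its moments. Hence the same convergence holds for bounded continuous $f$. For real such $f$ we have $V_N(f)\le\|fP\|_2^2\le|I|N\|f\|_\infty^2$, and Chebyshev's inequality finishes the proof.\qed

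\section{Fluctuations of polynomial statistics}\label{sec:poly}

Both estimates in this section are read off from Lemma \ref{lem:entries}.

\begin{lemma}\label{lem:variance}
For every real-valued polynomial $f$, we have $V_N(f)\to\sigma(f)^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:var}, $V_N(f)$ is the sum of $|\langle s,l|f|r,j\rangle|^2$ over $(r,j)\in\Lambda$ and $(s,l)\notin\Lambda$. We split the sum into three parts.

If $s=r$, then $j<N\le l$. Each difference $k=l-j\ge1$ occurs for $k$ values of $j$, and $R_j\to R$ for these values. This part tends to
\[
 |I|\sum_{k\ge1}k|\widehat f(k;R)|^2=\frac{|I|}2\sum_{k\in\mathbb Z}|k||\widehat f(k;R)|^2 .
\]

Next, fix $r\in I$ and $s\notin I$ with $|s-r|=1$. We have $|\partial f|=|\bar\partial f|$, as $f$ is real. By Parseval's identity, the sum over $j$ and $l$ equals
\[
 \max(r,s)\sum_{j=0}^{N-1}(R_{j+1}^2-R_j^2)\int_0^{2\pi}|\bar\partial f(R_je^{i\theta})|^2\frac{d\theta}{2\pi}+o(1).
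\]
This Riemann sum tends to $\max(r,s)\int_D|\bar\partial f|^2dA$. The numbers $\max(r,s)$ add up to $\kappa(I)$.

There remain $O(1)$ terms of size $O(N^{-1})$, with $|s-r|=1$ and $s\in I$, and $O(N)$ terms of size $O(N^{-2})$, with $|s-r|\ge2$. Their sum tends to zero.
\end{proof}

\begin{lemma}\label{lem:H}
Let $h$ be a linear combination of monomials $z^a\bar z^b$ with $a\le b$, and let $H=QhP$. Then
\[
 \|H\|=O(N^{-1/2}),\qquad \|[z,H]\|_2=O(N^{-1/2}).
\]
\end{lemma}

\begin{proof}
The entry $\langle s,l|H|r,j\rangle$ equals $\langle s,l|h|r,j\rangle$ if $(r,j)\in\Lambda$ and $(s,l)\notin\Lambda$, and is zero otherwise. If such an entry has $s=r$, then $l>j$, and $\widehat h(l-j;\,\cdot\,)=0$ by the assumption on $h$. So \emph{every} entry of $H$ is $O(N^{-1/2})$, by Lemma \ref{lem:entries}. Each row and each column has $O(1)$ nonzero entries, which gives the first bound.

The matrix of $[z,H]$ is also banded, and its nonzero columns have $r\le\max I+1$ and $j<N$. Inside the band, \eqref{eq:rec} and the bound on the entries of $H$ give
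\begin{equation}\label{eq:comm}
 \langle s,l+1|[z,H]|r,j\rangle=R_j\big(\langle s,l|H|r,j\rangle-\langle s,l+1|H|r,j+1\rangle\big)+O(N^{-1}).
\end{equation}
Suppose that $j$ is at distance more than $\deg h+4$ from $0$ and $N$. Then the two entries on the right both vanish unless $r\in I$ and $s\notin I$. In that case they differ by $O(N^{-1})$, by Lemma \ref{lem:entries} and \eqref{eq:slow}. So these columns contain $O(N)$ entries of size $O(N^{-1})$. The other columns contain $O(1)$ entries of size $O(N^{-1/2})$. Summing the squares gives $\|[z,H]\|_2^2=O(N^{-1})$.
\end{proof}

\section{Reduction to a commutator estimate}\label{sec:reduction}

The following inequality uses no asymptotics. It holds for any projection onto a finite-dimensional space of polynomials in $L^2(\mu)$.

\begin{proposition}\label{prop:reduction}
Let $g$ be real, bounded and Lipschitz, and let $h$ be a polynomial. Put
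\[
 \Psi_N(t)=\log\mathbb E\big[e^{t\fluct_N(g)}\big],\qquad v=V_N(g),\qquad H=QhP .
\]
Then, for $|t|\le\tau$,
\[
 |\Psi_N'(t)-tv|\le C\Big(\sqrt{v\,V_N(g-2\Re h)}+\sqrt v\,\|[z,H]\|_2+v\,\|H\|\Big),
\]
where $C$ depends only on $\tau$, $\|g\|_\infty$ and $\Lip(g)$.
\end{proposition}

\begin{proof}
On the range of $P$, the operator $T_t=Pe^{tg}P$ satisfies $T_t\ge e^{-\tau\|g\|_\infty}$. Define
\[
 A_t=T_t^{-1}Pe^{tg}Q,\qquad\text{so that}\qquad Pe^{tg}=T_t(P+A_t).
\]
The double integral in \eqref{eq:var} shows that $\|Pe^{tg}Q\|_2^2=V_N(e^{tg})\le\tau^2e^{2\tau\|g\|_\infty}v$. Hence
\begin{equation}\label{eq:A}
 \|A_t\|_2\le C\sqrt v .
\end{equation}

For a function $u$ of polynomial growth, set
\[
 L_t(u)=\Tr\big((A_t-tPgQ)\,QuP\big).
\]
Substituting $Q=1-P$, we get
\[
 L_t(u)=\Tr\big(T_t^{-1}\,Pe^{tg}uP\big)-\Tr(PuP)-t\Tr(PguP)+t\Tr(PgP\,PuP).
\]
By \eqref{eq:DPP} and the formula for the derivative of a determinant, $L_t(g)=\Psi_N'(t)-tv$. If $u$ is real, each term is the trace of a Hermitian matrix or of a product of two such matrices, so $L_t(u)$ is real. By linearity, $L_t(\bar h)=\overline{L_t(h)}$. With $f=g-2\Re h$, we obtain
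\begin{equation}\label{eq:split}
 \Psi_N'(t)-tv=L_t(f)+2\Re L_t(h).
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{eq:A}, $|L_t(f)|\le C\sqrt{v\,V_N(f)}$.

It remains to bound $L_t(h)$. Differentiating $T_tA_t=Pe^{tg}Q$ gives $T_tA_t'=Pe^{tg}g\,(Q-A_t)$. This is the usual Riccati equation for a subspace moved by a linear flow:
\[
 A_t'=(P+A_t)\,g\,(Q-A_t)=PgQ+A_tgQ-PgA_t-A_tgA_t .
\]
Multiply by $H=QHP$ and take the trace. The term $PgQ$ cancels in the derivative of $L_t(h)$, and the two middle terms form a commutator:
\[
 \frac{d}{dt}L_t(h)=\Tr\big(A_t[g,H]\big)-\Tr\big(A_tgA_tH\big).
\]
Comparing kernels, we have $\|[g,H]\|_2\le\Lip(g)\|[z,H]\|_2$. Therefore \eqref{eq:A} yields
\[
 \Big|\frac{d}{dt}L_t(h)\Big|\le C\big(\sqrt v\,\|[z,H]\|_2+v\,\|H\|\big).
\]
Since $L_0(h)=0$, integrating in $t$ and using \eqref{eq:split} proves the proposition.
\end{proof}

\section{Proof of the central limit theorem}\label{sec:CLT}

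\subsection{Extension to $C^1$ test functions}

As in \cite[Section 6.3]{JS26}, we control the error of polynomial approximation by a variance bound. Here a single estimate covers both the droplet and its exterior.

\begin{lemma}\label{lem:approx}
There is a constant $C=C(\lambda,I)$ such that, for every real $f\in C^1(\mathbb C)$ whose gradient has polynomial growth,
\[
 \sigma(f)+\limsup_{N\to\infty}\sqrt{V_N(f)}\le C\max_D|\nabla f| .
\]
\end{lemma}

\begin{proof}
The bound on $\sigma(f)$ follows from $|k|\le k^2$ and Parseval's identity on $\partial D$.

Let $\varepsilon>\max_D|\nabla f|$. Then $|\nabla f|\le\varepsilon$ on a disk strictly larger than $D$. Outside that disk, $|\nabla f(z)|\le\varepsilon|z/R|^n$ for some large $n$, which we fix. Hence, for all $z$ and $w$,
\[
 |f(z)-f(w)|\le\varepsilon|z-w|\big(1+|z/R|^n+|w/R|^n\big).
\]
By \eqref{eq:var} and the symmetry of $|\mathcal K|$,
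\[
 \sqrt{2V_N(f)}\le\varepsilon\big(\|[z,P]\|_2+2R^{-n}\|z^n[z,P]\|_2\big).
\]
Let $E_i$ be the span of the $\varphi_{r,j}$ with $r\le\max I$ and $j\le N+i$. The range of $[z,P]$ lies in $E_0$. For $i<n$, \eqref{eq:rec} shows that $z$ maps $E_i$ into $E_{i+1}$ as a sum of two weighted shifts, of norms at most $R+o(1)$ and $o(1)$. So $\|z^n[z,P]\|_2\le(R+o(1))^n\|[z,P]\|_2$, and
\[
 \sqrt{2V_N(f)}\le(3+o(1))\,\varepsilon\,\|[z,P]\|_2 .
\]
Finally, $\|[z,P]\|_2^2=2V_N(\Re z)+2V_N(\Im z)$ converges by Lemma \ref{lem:variance}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:CLT}]
Fix $\varepsilon>0$. By the Weierstrass theorem in $C^1$, there is a real-valued polynomial $p=\sum_{a,b}\gamma_{ab}z^a\bar z^b$ with $\max_D|\nabla(g-p)|\le\varepsilon$. Both $\sqrt{V_N}$ and $\sigma$ are seminorms, so Lemmas \ref{lem:variance} and \ref{lem:approx} give $\limsup_N|\sqrt{V_N(g)}-\sigma(g)|\le C\varepsilon$. As $\varepsilon$ is arbitrary, $V_N(g)\to\sigma(g)^2$.

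Since $\gamma_{ba}=\overline{\gamma_{ab}}$, we have $p=2\Re h$ with
\[
 h=\sum_{a<b}\gamma_{ab}z^a\bar z^b+\frac12\sum_a\gamma_{aa}|z|^{2a}.
\]
Apply Proposition \ref{prop:reduction} with this $h$. Its last two error terms tend to zero by Lemma \ref{lem:H}, and the first is controlled by Lemma \ref{lem:approx}. Thus, for every $\tau>0$,
\[
 \limsup_{N\to\infty}\ \sup_{|t|\le\tau}\big|\Psi_N'(t)-t\sigma(g)^2\big|\le C\varepsilon,
\]
with $C$ independent of $\varepsilon$. The left-hand side is therefore zero. Integrating from $\Psi_N(0)=0$ gives $\Psi_N(t)\to t^2\sigma(g)^2/2$ for every real $t$. Convergence of Laplace transforms on $\mathbb R$ implies convergence in distribution, which completes the proof.
\end{proof}

\end{document}
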